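\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SSS}{\mathbb S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The global geometric Cauchy problem for spherical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the singular geometric Cauchy problem for surfaces of constant positive Gauss curvature with no regularity or non-degeneracy hypothesis, and find the types of rank one singularity in generic $d$-parameter families for every $d$. We then treat the problem globally. On any open Riemann surface, all smooth Cauchy data on a system of curves and domains can be approximated by global solutions if and only if the complement of the system has no relatively compact component. The solutions can be given prescribed singularities on a discrete set, and can be made weakly complete when the components of the system are compact. Every bordered Riemann surface carries weakly complete spherical fronts inside an arbitrarily small ball.
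\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Motivation and goals}
Surfaces of Gauss curvature $1$ in $\R^3$ are called \emph{spherical}. Since only the round sphere is complete, their global theory concerns \emph{spherical frontals}, the surfaces with singularities that come from harmonic maps into $\SSS^2$. Brander \cite{Br} solved the geometric Cauchy problem (GCP) for these surfaces with loop groups; see also \cite{BD,GHM}. A real analytic curve determines a solution once one either prescribes the normal along it or requires it to be a singular curve. In the second case he gave conditions on the data for cuspidal edges, swallowtails, cuspidal butterflies and cuspidal beaks. The first two are the generic singularities, by Ishikawa and Machida \cite{IM}. Brander and Tari \cite{BT} proved that the last two are the only new ones in generic one parameter families.

These results cover degeneracies of low order only. They also need analytic data on a single curve, and the solution is defined only as far as the data extend holomorphically. Our goal is a solution for all orders of degeneracy, and a global theory for smooth data, on any number of curves, in any open Riemann surface. A spherical frontal is analytic and is determined by its restriction to any arc, so the global problem has to be posed as one of approximation.

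\subsection*{Organization and results of this article}
Section \ref{prelim} puts the loop group method into the form that we need.

In Section \ref{local}, Theorem \ref{localthm} produces all non-isolated singularities, of either rank, from one potential. It reads off from the data the number $m$ of branches of the singular set and the order $k\ge m$ of degeneracy in the null direction. The criteria of \cite[Theorems 4.6--4.8]{Br} concern $m=1$ and $(m,k)=(2,2)$.

Section \ref{compact} solves the period problem and proves approximation on compact sets. In Section \ref{families} we deduce that the type $(m,k)$ occurs in generic $d$-parameter families of fronts exactly when
\[
m+k\le d+3
\]
(Theorem \ref{familythm}). For $d=0$ and $d=1$ these are the lists of \cite{IM} and \cite{BT}.

Section \ref{bounded} takes up the search for bounded examples in \cite[\S6.2]{Br}. Every spherical frontal on a compact bordered surface is a uniform limit of maps that are weakly complete fronts on the interior (Theorem \ref{boundedthm}).

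The main result is Theorem \ref{main} in Section \ref{global}. The GCP on a closed system $S$ of curves and domains in an open Riemann surface $M$ can be solved on all of $M$, for all smooth data and to any accuracy in the fine $C^r$ topology, \emph{if and only if} $M\setminus S$ has no relatively compact component. Jets can be prescribed on a discrete set, with only generic singularities elsewhere. One consequence is that every link type is realized by cuspidal edges of a weakly complete spherical front. Section \ref{conclusions} lists what remains open, and Appendix \ref{cmc} treats surfaces of constant mean curvature (CMC).

The model for the global results is the approximation theory of minimal surfaces \cite{AFL}. From it we borrow period dominating sprays \cite{AF1}, the Carleman induction \cite{CC}, and the use of Riemann--Hilbert discs \cite{AF2} together with Nadirashvili's Pythagorean estimate \cite{Na}. Maximal surfaces with singularities are treated in \cite{Sa}. In those problems the periods lie in a finite dimensional space, whereas ours lie in a loop group. Traizet \cite{Tr} solves such monodromy problems by the implicit function theorem near special configurations. Our key observation is that the period map is a submersion at \emph{every} non-constant solution, because the admissible potentials span the pull-back of the contact distribution of $\R^3\times\SSS^2$. We know of no earlier theorem of Runge type for spherical surfaces or for non-minimal CMC surfaces in $\R^3$.

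\section{Preliminaries}\label{prelim}

\subsection{Spherical frontals}
A \emph{spherical frontal} on a Riemann surface is a smooth map $L=(f,N)$ into $\R^3\times\SSS^2\subset\R^6$ such that, in holomorphic coordinates $z=x+iy$,
\begin{equation}\label{frontal}
f_x=N\times N_y,\qquad f_y=-N\times N_x .
\end{equation}
Then $N$ is harmonic, $L$ is real analytic, and $f$ has curvature $1$ where it is immersed \cite{Br}. The differentials $df$ and $dN$ have the same rank, and $L$ is a \emph{front} where this rank is positive. The \emph{singular set} is the zero set of $\mu=\ip{f_x\times f_y}{N}$. We call $L$ \emph{weakly complete} if every divergent path has infinite length for $ds^2=|df|^2+|dN|^2$.

From \eqref{frontal} we get
\begin{equation}\label{cauchy}
N_y=f_x\times N,\qquad \mu=-\ip{f_x}{N_x}.
\end{equation}
Thus Cauchy data along a curve amount to a \emph{Legendrian} curve $(f_0,N_0)$, that is, one with $\ip{f_0'}{N_0}=0$. They determine the solution. The curve is singular exactly when $\ip{f_0'}{N_0'}=0$.

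\subsection{The loop group representation}
As in \cite{Br}, identify $\R^3$ with $\mathfrak{su}(2)$ by the orthonormal basis
\[
e_1=\frac12\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\quad
e_2=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
e_3=\frac12\begin{pmatrix}i&0\\0&-i\end{pmatrix},
\]
so that the bracket is the cross product. Conjugation and real parts in $\mathfrak{sl}(2,\C)$ refer to this basis. Put $\mathfrak p^\C=\C e_1+\C e_2$.

Let $\cG$ be the Hilbert Lie group of twisted loops in $SL(2,\C)$ of Sobolev class $H^2$. Its Lie algebra $\mathfrak g$ consists of the series $\sum v_j\lambda^j$ with $v_j\in\C e_3$ for even $j$ and $v_j\in\mathfrak p^\C$ for odd $j$. Let $\cU$ be the subgroup of unitary loops, and $\cP$ the connected subgroup of loops that extend holomorphically to $|\lambda|<1$. Let $\cP_\R\subset\cP$ consist of the $B$ with $B(0)=\operatorname{diag}(\rho,\rho^{-1})$, $\rho>0$. The Iwasawa decomposition says that multiplication $\cU\times\cP_\R\to\cG$ is a diffeomorphism \cite{DPW}. Potentials take values in the $\Ad\cP$-invariant complex subspace
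\[
V=\{v\in\mathfrak g: v_j=0\text{ for } j<-1\}.
\]

The Sym formula $\mathcal S(F)=-i\lambda\,\partial_\lambda F\,F^{-1}|_{\lambda=1}$ gives a homomorphism
\[
\cU\to SU(2)\ltimes\R^3,\qquad F\mapsto(F(1),\mathcal S(F)).
\]
For $u\in\mathfrak p^\C$ and $t\in\R$, its derivative acts by
\begin{equation}\label{dsym}
\lambda^{-1}u+te_3+\lambda\bar u\ \longmapsto\ (2\re u+te_3,\,-2\im u),
\end{equation}
and it sends $i(\lambda^2-\lambda^{-2})e_3$ to $(0,4e_3)$. Hence the homomorphism is onto. Denote its kernel by $\cU_0$, and the Lie algebras of $\cU,\cU_0$ by $\mathfrak u,\mathfrak u_0$. We work on the manifold
\[
Y=\cU_0\backslash\cG\cong(SU(2)\ltimes\R^3)\times\cP_\R,
\]
with the projection
\[
\pi:Y\to\R^3\times\SSS^2,\qquad \pi(\cU_0FB)=(\mathcal S(F),\Ad_{F(1)}e_3).
\]
The group $\cG$ acts on $Y$ on the right, and we write $\phi\cdot v$ for the infinitesimal action. The map $\pi$ is a principal $\cP$-bundle. The group $\cU$ acts on the left, covering Euclidean motions.

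\begin{lemma}\label{contact}
For $\phi=\cU_0FB$, the map $v\mapsto\phi\cdot v$ is an isomorphism from $V$ onto the hyperplane $\ker\pi^*\ip{df}{N}\subset T_\phi Y$. With $u=\Ad_{B(0)}v_{-1}$,
\begin{equation}\label{dpi}
d\pi(\phi\cdot v)=\bigl(\Ad_{F(1)}(-2\im u),\ \Ad_{F(1)}(2\re u\times e_3)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Since $FB\exp(tv)=F\exp(t\Ad_Bv)B$, we may assume $F=B=I$. Now $V=(V\cap\mathfrak u)\oplus\operatorname{Lie}\cP_\R$. By \eqref{dsym}, the first summand maps isomorphically onto the infinitesimal motions whose translation part is orthogonal to $e_3$. Both claims follow.
\end{proof}

So every smooth lift $\phi$ to $Y$ of a Legendrian curve satisfies $d\phi=\phi\cdot\eta$ for a unique $V$-valued $1$-form $\eta$ along the curve. We call $\eta$ its \emph{potential}.

\subsection{The DPW method}
A \emph{holomorphic lift} is a map $\phi$ from a Riemann surface to $Y$ with $d\phi=\phi\cdot\eta$, where $\eta$ is a holomorphic $V$-valued $1$-form. By \eqref{dpi}, $\pi\circ\phi$ is a spherical frontal. Conversely, every spherical frontal has holomorphic lifts locally \cite{DPW}.

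On an open Riemann surface it also has a global one (compare \cite{DH}). Indeed, two local lifts differ by a map $p$ into $\cP$, and $\eta_2=\Ad_{p^{-1}}\eta_1+p^{-1}dp$ shows that $p$ is holomorphic. The resulting holomorphic principal $\cP$-bundle is topologically trivial, because $\cP$ is connected. By Bungart's theorem \cite{Bu}, a topologically trivial principal bundle over a Stein manifold, with a complex Banach Lie structure group, is holomorphically trivial.

Locally write $\eta=\xi\,dz$ and $\phi=\cU_0FB$. Then
\[
F(1)^{-1}\partial_zF(1)=u_1e_1+u_2e_2+u_3e_3,\qquad u_1e_1+u_2e_2=\Ad_{B(0)}\xi_{-1}.
\]
Put $a=u_1+iu_2$ and $b=u_1-iu_2$, and let $a_0,b_0$ be the holomorphic functions formed in the same way from $\xi_{-1}$. Then $a=\rho^2a_0$, $b=\rho^{-2}b_0$, and \eqref{dpi} gives
\begin{equation}\label{metric}
\mu=|a|^2-|b|^2,\qquad Q:=\ip{N_z}{N_z}=a_0b_0,\qquad ds=2\,|\Ad_{B(0)}\eta_{-1}| .
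\end{equation}
The points of rank zero are the common zeros of $a_0$ and $b_0$. In particular a non-constant frontal is not constant on any arc. The Maurer--Cartan and harmonic map equations read
\begin{equation}\label{structure}
a_{\bar z}=-i\bar u_3a,\qquad b_{\bar z}=i\bar u_3b,\qquad \im\,(u_3)_{\bar z}=\mu/4 .
\end{equation}
Where $a_0/b_0$ is holomorphic and non-zero, the analytic function $\omega=\frac12\log|a/b|$ therefore satisfies
\begin{equation}\label{sinh}
\mu=2|Q|\sinh2\omega,\qquad \omega_{z\bar z}=-\tfrac12|Q|\sinh2\omega .
\end{equation}

\section{The singular geometric Cauchy problem}\label{local}

\subsection{The type of a singular point}
Suppose that $\omega(p)=0$ and $\omega\not\equiv0$. By \eqref{sinh}, the lowest order term of $\omega$ at $p$ is a harmonic polynomial, of degree $m\geq 1$ say. It has $m$ distinct real linear factors, so by Hensel's lemma $\omega$ is a product of $m$ analytic functions with these linear parts. Thus the singular set near $p$ consists of $m$ regular analytic curves meeting at equal angles. This picture goes back to Wood \cite{Wo}.

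If $p$ has rank one, then $Q(p)\ne0$. Let $X$ be a local vector field, written as a complex function, with $QX^2=1$. Since
\[
|df(X)|^2=(|a|^2+|b|^2)|X|^2-2\re(QX^2),
\]
it spans $\ker df$ at singular points. The \emph{type} of $p$ is the pair $(m,k)$, where $m$ is the order of $\mu$ at $p$ and $k\ge m$ is its order along the integral curve of $X$ through $p$. Infinite values are allowed.

The type is invariant under diffeomorphisms of source and target. Indeed, $\mu$ generates the ideal of $2\times2$ minors of $df$, and for finite $m$ any two null fields are proportional modulo $\mu$. The standard criteria identify the types $(1,1)$ and $(1,2)$ as the cuspidal edge and swallowtail \cite{KRSUY}, $(1,3)$ as the cuspidal butterfly \cite{IS}, and $(2,2)$ as the cuspidal beaks \cite{IST}.

\subsection{The solution for arbitrary singular data}
Let $(f_0,N_0)$ be a non-constant analytic curve on an interval $J\subset\R$, with $\ip{f_0'}{N_0}=\ip{f_0'}{N_0'}=0$. The vectors $f_0'$ and $N_0\times N_0'$ are parallel. One of them is not identically zero, and is then an analytic multiple of an analytic unit field $\mathbf t$. With $\mathbf n=N_0\times\mathbf t$ we obtain
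\begin{equation}\label{frenet}
f_0'=\beta\,\mathbf t,\qquad \mathbf t'=c\,\mathbf n,\qquad N_0'=-\alpha\,\mathbf n,
\end{equation}
where $\alpha,\beta,c$ are analytic and $(\alpha,\beta)\not\equiv(0,0)$. Conversely, any such three functions define singular data. For a unit speed curve, $(\alpha,\beta,c)=(\tau,1,\kappa)$.

\begin{theorem}\label{localthm}
The singular GCP with data \eqref{frenet} has a unique solution. It is given, on any simply connected domain containing $J$ to which $\alpha,\beta,c$ extend holomorphically, by the potential
\[
\eta=\Bigl(\frac{\alpha-i\beta}{2}\,e_1\lambda^{-1}+c\,e_3+\frac{\alpha+i\beta}{2}\,e_1\lambda\Bigr)dz .
\]
If $c\equiv0$, every point is singular. Moreover:
\begin{enumerate}
\item Every non-isolated singular point of a non-constant spherical frontal arises in this way. Every analytic curve $f_0$ not contained in a line, regular or not, is the singular curve of exactly one solution, up to the sign of $N$.
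\item If $c\not\equiv0$, the singular set near $x_0\in J$ consists of exactly
\[
m=1+\ord_{x_0}c
\]
regular analytic curves meeting at equal angles. The rank at $x_0$ is zero if $\alpha(x_0)=\beta(x_0)=0$, and one otherwise.
\item If $c\not\equiv0$ and the rank is one, then the type is $(m,k)$ with
\[
k=m+\ord_{x_0}\beta,
\]
provided that $\beta(x_0)=0$ or $\im(\alpha+i\beta)^m(x_0)\ne0$. In the remaining case another branch is tangent to the null direction, and the formula holds with that branch as initial curve.
\item Every type $(m,k)$ with $k\ge m\ge1$ occurs.
\end{enumerate}
\end{theorem}
\begin{proof}
Along $J$ the potential is $\mathfrak u$-valued. So, with a unitary initial value, $B=I$ on $J$ and $F(1)^{-1}F(1)_x=\alpha e_1+ce_3$. By \eqref{dpi}, the frame $\Ad_{F(1)}(e_1,e_2,e_3)$ and the curve $f$ satisfy \eqref{frenet}. This proves existence. Uniqueness follows from \eqref{cauchy} and analyticity.

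Here $a_0=b_0=(\alpha-i\beta)/2$, which gives the rank. It also shows that $\omega=2\log\rho$ is analytic everywhere. On $J$ we have $a/b=1$ and $2\re u_3=c$. The imaginary part of the equation $(\log(a/b))_{\bar z}=-2i\bar u_3$ from \eqref{structure} now gives
\[
\omega=0,\qquad \omega_y=-c\qquad\text{on }J .
\]
If $c\equiv0$, then $\omega\equiv0$ by \eqref{sinh}. Otherwise the lowest order term of $\omega$ at $x_0$ is a multiple of $\im(z-x_0)^m$, so $c$ has order $m-1$. This proves (2).

For (1), let $p$ be a non-isolated singular point. If $\mu\equiv0$, any segment through $p$ is a singular curve. Otherwise, by \eqref{metric}, $a_0$ and $b_0$ have the same order at $p$, and $\omega(p)=0$. Any branch of $\{\omega=0\}$ is the real axis of some holomorphic coordinate, and carries singular data. Next, if $f_0$ is not contained in a line, the singular data conditions say that $N_0$ is orthogonal to $f_0'$ and $f_0''$. So $N_0$ is, up to sign, the binormal, which extends analytically over the zeros of $f_0'\times f_0''$. The equations \eqref{frontal} do not see this sign.

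For (3), the direction of $X$ on $J$ is $\alpha+i\beta$, and the branches have arguments in $(\pi/m)\mathbb Z$. If $\im(\alpha+i\beta)^m(x_0)\ne0$, then $X$ is transverse to all of them, and $k=m$. If $\beta(x_0)=0$, the integral curve of $X$ solves $y'=\beta(x)/\alpha(x)+O(y)$ with $y(x_0)=0$. Along it the factor $y$ of $\omega$ has order $1+\ord\beta$, and each of the other $m-1$ factors has order one. In the remaining case $X$ is tangent to another branch, for which the corresponding $\beta$ vanishes.

For (4) take $x_0=0$ and $c=x^{m-1}$. Put $\alpha+i\beta=e^{i\pi/2m}$ if $k=m$, and $\alpha+i\beta=1+ix^{k-m}$ if $k>m$.
\end{proof}

Item (2) shows that points of rank zero need not be isolated in the singular set, contrary to the statement of \cite[Lemma 3.1]{Br}.

\section{The geometric Cauchy problem on compact sets}\label{compact}

From now on $M$ is an open Riemann surface with a nowhere vanishing holomorphic $1$-form $\theta$, and potentials are written $\xi\theta$. A \emph{compact domain} is connected and has smooth boundary. A \emph{hole} of a closed set is a relatively compact component of its complement.

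A non-empty closed set $S=K\cup\Gamma\subset M$ is \emph{admissible} if:
\begin{itemize}
\item $K$ is a locally finite disjoint union of compact domains;
\item $\Gamma$ is a locally finite disjoint union of properly embedded smooth curves (circles, compact arcs, rays or lines), which meet $K$ only at their endpoints and transversally.
\end{itemize}
Either part may be empty. \emph{Cauchy data} on $S$ consist of a spherical frontal near $K$ and a smooth Legendrian curve on $\Gamma$, agreeing near $K$, and not constant on any arc. Derivatives on $\Gamma$ are taken along $\Gamma$.

We use Mergelyan's theorem in the following form \cite[Theorems 5 and 16]{FFW}. On a compact admissible set without holes, every smooth function that is holomorphic near $K$ is a $C^r$ limit of holomorphic functions on $M$. On a finite graph without holes, the same holds uniformly for continuous functions. If there are holes, one allows a pole at a chosen point of each. These statements extend to $V$-valued functions, because Fourier truncation converges uniformly on compact subsets of $V$. Finitely many jets in $K^\circ$ can be matched by a small correction.

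\subsection{Closing the periods}
A \emph{spine} of a compact domain $R$ is a finite graph $C\subset R^\circ$ with smooth edges that is a deformation retract of $R$. Let $Z$ be its vertex set. We can include any finite subset of $R^\circ$ in $Z$.

\begin{lemma}\label{closing}
Let $\phi:C\to Y$ have potential $\xi\theta$, with $\xi\in C^0(C,V)$, and suppose that $\pi\circ\phi$ is non-constant on every edge. Given $n$, there are holomorphic functions $h_1,\dots,h_l$ near $R$, with zero $n$-jets on $Z$, having the following properties.
\begin{enumerate}
\item For $t\in V^l$, integrate the potential $(\xi+\sum t_jh_j)\theta$ along each edge, starting from the value of $\phi$ at its initial vertex. The map that sends $t$ to the list of endpoints, in a product of copies of $Y$, is a submersion at $t=0$.
\item There is a smooth map $\xi'\mapsto t(\xi')$, defined near $\xi$ in $C^0(C,V)$ and with $t(\xi)=0$, such that $(\xi'+\sum t_j(\xi')h_j)\theta$ is the potential of a map $\phi':C\to Y$ with $\phi'=\phi$ on $Z$.
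\end{enumerate}
If $\xi'$ is holomorphic near $R$, then $\phi'$ extends to a holomorphic lift near $R$.
\end{lemma}
\begin{proof}
Parameterize one edge by $s\in[0,1]$, and write $\phi=\cU_0\Phi$ with $\Phi^{-1}d\Phi=\xi\theta$. Identify $T_{\phi(s)}Y$ with $\mathfrak g/\mathfrak u_0$ by letting $w\in\mathfrak g$ correspond to the curve $\cU_0\exp(tw)\Phi(s)$. A variation $\delta\xi$ moves the endpoint by
\[
\int_0^1\Ad_{\Phi}(\delta\xi)\,\theta \mod\mathfrak u_0 .
\]
By Lemma \ref{contact}, the image $H_s$ of $\Ad_{\Phi(s)}V$ in $\mathfrak g/\mathfrak u_0$ is a closed real hyperplane. It meets the space $\mathfrak u/\mathfrak u_0$ of infinitesimal motions $(w_1,w_2)$ in
\[
\ip{w_1\times f(s)+w_2}{N(s)}=0 .
\]
So $H_s$ determines the normal line of $(f(s),N(s))$. If this line did not depend on $s$, then $N$ would be constant and $f'$ would be both parallel and orthogonal to $N$. That case is excluded. Hence there are interior points $s_1,s_2$ with $H_{s_1}\neq H_{s_2}$, and so $H_{s_1}+H_{s_2}=\mathfrak g/\mathfrak u_0$.

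Take continuous functions $h_1,h_2$ on $C$ such that $h_j\theta$ is a probability density concentrated near $s_j$. Then $(t_1,t_2)\mapsto\int\Ad_\Phi(t_1h_1+t_2h_2)\theta$ is close in operator norm to the surjection
\[
(t_1,t_2)\mapsto\Ad_{\Phi(s_1)}t_1+\Ad_{\Phi(s_2)}t_2 \mod \mathfrak u_0 ,
\]
and so is itself surjective. Doing this on every edge gives (1) with continuous functions $h_j$ that vanish near $Z$.

Surjectivity persists under uniformly small changes of the $h_j$. Let $h$ be holomorphic on $M$, with zeros exactly on $Z$, of order $n+1$. The graph $C$ has no holes in an open collar neighbourhood of $R$. Approximate $h_j/h$ on $C$ by holomorphic functions there and multiply by $h$. This proves (1).

Item (2) is the implicit function theorem, applied on the orthogonal complement of the kernel in the Hilbert space $V^l$. The last statement holds because $C$ carries the fundamental group of $R$.
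\end{proof}

\subsection{Approximation}
\begin{proposition}\label{mergelyan}
Let $S=K\cup\Gamma$ be compact and admissible, without holes, and contained in the interior of a compact domain $R$. Let $\Lambda\subset K^\circ$ be finite. For all $r$ and $n$, any Cauchy data on $S$ are a $C^r$ limit of spherical frontals defined near $R$ with the same $n$-jets on $\Lambda$.
\end{proposition}
\begin{proof}
Suppose first that $S$ is a deformation retract of $R$. Choose a holomorphic lift of the data near $K$. The fibres of $\pi$ are connected, so it extends to a smooth lift $\phi$ over $\Gamma$. By Lemma \ref{contact}, $\phi$ has a potential $\xi\theta$, with $\xi$ smooth on $S$ and holomorphic near $K$.

Choose a spine $C\subset S$ with $\Lambda\subset Z$, and apply Lemma \ref{closing}. Approximate $\xi$ in $C^r(S)$ by functions $\xi'$ holomorphic near $R$, with the same $n$-jets on $\Lambda$. The corrections $t(\xi')$ tend to zero. The resulting lifts $\phi'$ agree with $\phi$ on $Z$, so they converge to $\phi$ in $C^r(S)$, and they have the same $n$-jets on $\Lambda$.

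In general, apply this to disjoint regular neighbourhoods of the components of $S$. We may thus assume that $S=K$. Since $K$ has no holes, every component of $R\setminus K$ meets $\partial R$. So $R$ is obtained from $K$ by attaching $1$-handles and collars. The union of $K$ with the cores of the handles is an admissible deformation retract of $R$.

It remains to extend the data over each core. Near its two ends use the given frontal. Any two points of $\R^3\times\SSS^2$ are joined by finitely many segments on which either $f$ is fixed and $N$ turns, or $N$ is fixed and $f$ moves in $N^\perp$. Use such a path in between, and parameterize so that all derivatives vanish at the corners. This gives Cauchy data, and the first case applies.
\end{proof}

\section{The singularities of generic families}\label{families}

Fix a compact domain $R$, a finite and possibly empty set $\Lambda\subset R^\circ$, and an integer $n$. Consider the holomorphic lifts $\phi$ of non-constant frontals on $R^\circ$ for which $\xi$ extends continuously to $R$. Let $\cM$ be the set of those for which $\phi$ and the $n$-jet of $\xi$ have prescribed values on $\Lambda$.

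Such a lift is described by its values on the vertices of a spine, with $\Lambda\subset Z$, and by $\xi$, subject to one equation in $Y$ for each edge. By Lemma \ref{closing}(1), the linearized equations have a bounded right inverse. So $\cM$ is a Banach manifold, with the supremum norm on $\xi$. Taking a given point as a further vertex, Lemma \ref{closing}(2) also shows:
\begin{itemize}
\item[$(*)$] For $z_0\in R^\circ\setminus\Lambda$, there are tangent vectors to $\cM$ with $\delta\phi(z_0)=0$ and with any prescribed finite jet of $\delta\xi$ at $z_0$.
\end{itemize}

A \emph{$d$-parameter family} is a smooth map from the closed unit ball $\mathbb B^d$ to $\cM$, and we use the $C^\infty$ topology on families. Every germ of a smooth family of non-constant spherical frontals is of this form, by the smoothness of the factorizations in \cite{DPW}.

\begin{theorem}\label{familythm}
Let $E\subset R^\circ\setminus\Lambda$ be compact, and let $d\ge0$.
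\begin{enumerate}
\item If $d\le1$, the families that consist of fronts on $E$ are open and dense.
\item Among the families of fronts on $E$, those whose singular points in $E$ all satisfy $m+k\le d+3$ are open and dense.
\item Suppose that $\Lambda=\emptyset$ and $E^\circ\ne\emptyset$. If $k\ge m\ge1$ and $m+k\le d+3$, there is a non-empty open set of families of fronts on $E$, each of which has a point of type $(m,k)$ in $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
The points of rank zero are given by the four real equations $a_0=b_0=0$. By $(*)$, these are submersive in $\phi\in\cM$.

Now let $k\ge m\ge1$ be finite. The lowest order term of $\omega$ is harmonic. So the points of rank one whose type $(m',k')$ has $m'\ge m$ and $k'\ge k$ are given locally by the $m+k-1$ real equations
\begin{equation}\label{stratum}
\omega=0,\qquad \partial_z^j\omega=0\quad(1\le j<m),\qquad X^j\omega=0\quad(m\le j<k).
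\end{equation}
We claim that these too are submersive in $\phi$. Choose $z$ centred at the point, with $Q=1$. For $\zeta\in\C$ and $0\le j<k$, use $(*)$ to find a variation with $\delta\phi(0)=0$ and, to high order at $0$,
\[
\delta a_0=\zeta z^ja_0,\qquad \delta b_0=-\zeta z^jb_0,\qquad \delta\xi=\lambda^{-1}\delta\xi_{-1}.
\]
Then $Q$ and $X=\partial_x$ are unchanged to high order. Integrating the linearized equation gives $\delta\phi=O(|z|^{j+1})$, and hence $\delta\rho=O(|z|^{j+1})$. Since $e^{2\omega}=\rho^4|a_0/b_0|$,
\[
\delta\omega=\re(\zeta z^j)+O(|z|^{j+1}).
\]
The derivative of \eqref{stratum} on these variations is therefore block triangular with surjective diagonal blocks. This proves the claim.

A submersive system of more than $d+2$ equations can be avoided by a small perturbation of a family $\phi_s$, as follows. Near a solution $(s_0,z_0)$, take a chart of $\cM$ and a finite dimensional subspace $T$ on which the system is already submersive. Replace $\phi_s$ by $\phi_s+\chi(s)t$, where $t\in T$ and $\chi$ is a cut-off function equal to $1$ near $s_0$. By Sard's theorem, for almost every small $t$ there is no solution in a fixed compact neighbourhood of $(s_0,z_0)$. The same neighbourhood and the same $T$ serve for all nearby families. Absence of solutions on a compact set is an open condition, so finitely many such steps deal with $\mathbb B^d\times E$.

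This proves (1). For (2), suppose that $m'+k'\ge d+4$, and put
\[
m=\min\bigl(m',\lfloor(d+4)/2\rfloor\bigr),\qquad k=d+4-m .
\]
Then $m\le m'$ and $m\le k\le k'$. So it suffices to avoid finitely many systems \eqref{stratum}, each with $d+3$ equations.

For (3), Theorem \ref{localthm}(4) and Proposition \ref{mergelyan} give a frontal near $R$ with a point $z_0\in E^\circ$ of type $(m,k)$. Apply (1), with the jet at $z_0$ fixed, to $E$ minus a small disc about $z_0$. We may then assume that the frontal is a front on $E$.

If $(m,k)=(1,1)$, the single equation $\omega=0$ is submersive in $z$. Otherwise the $z$-derivative of \eqref{stratum} at $z_0$ has rank two. For $m\ge2$ this is because $d(\partial_z^{m-1}\omega)=\partial_z^m\omega\,dz\neq0$. For $m=1$ it is because $d\omega\ne0$ annihilates $X$, while $X^k\omega\neq0$. By the claim, $m+k-3\le d$ parameters then suffice to make \eqref{stratum} submersive in $(s,z)$ at $(0,z_0)$. Every nearby family has a solution close to $(0,z_0)$. Its type is exactly $(m,k)$, since $\partial_z^m\omega$ and $X^k\omega$ remain non-zero.
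\end{proof}

Thus two parameters add the types $(1,4)$ and $(2,3)$, and three add $(1,5)$, $(2,4)$ and $(3,3)$. We say that a frontal is \emph{generic} on a set if it is a front there with only cuspidal edges and swallowtails. By the case $d=0$, a small perturbation that fixes given jets on $\Lambda$ makes any non-constant frontal generic on $E$.

\section{Weakly complete fronts in bounded sets}\label{bounded}

Let $R$ be a compact domain with real analytic boundary. Every compact bordered Riemann surface has this form. By Ahlfors \cite{Ah} and reflection, there is a holomorphic function $g$ near $R$ with $|g|<1$ on $R^\circ$, and with $|g|=1$ and $dg\ne0$ on $\partial R$.

\begin{lemma}\label{long}
Let $L_0$ be a non-constant spherical frontal near $R$. Let $E\subset R^\circ$ be compact, $\Lambda\subset E$ finite and $p_0\in E$. Given $\varepsilon,\ell>0$ and $r,n$, there is a spherical frontal $L$ near $R$ such that:
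\begin{enumerate}
\item $|L-L_0|<\varepsilon$ on $R$;
\item $L$ is $\varepsilon$-close to $L_0$ in $C^r(E)$ and has the same $n$-jets on $\Lambda$;
\item every path from $p_0$ to $\partial R$ has length at least $\ell$, for $L$ and for every frontal that is $C^1$-close to $L$ on a certain compact subset of $R^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove that there are absolute constants $s_0,C_0>0$ with the following property. Let $L$ be a non-constant frontal near $R$ with $|L-L_0|\le1$ on $R$, and let $0<s\le s_0$. Then there are frontals $L_\nu$ near $R$, with the $n$-jets of $L$ on $\Lambda$, which converge smoothly to $L$ on compact subsets of $R^\circ$ and satisfy, for large $\nu$,
\begin{gather}
\sup_R|L_\nu-L_0|^2\le\sup_R|L-L_0|^2+C_0s^2,\label{pyth}\\
|dL_\nu|>s\,|d(g^\nu)|\quad\text{on } A_\nu=\{\tfrac14\le|g|^\nu\le\tfrac34\}.\label{gain}
\end{gather}

This implies the lemma. Apply it $q$ times with $s=2\ell/q$, starting from $L_0$. Each time take $\nu$ so large that the new set $A_\nu$ lies beyond $E$ and the earlier ones, and that the earlier inequalities \eqref{gain} persist. Crossing each $A_\nu$ costs length at least $s/2$, so the total is at least $\ell$. The squared displacement is at most $4C_0\ell^2/q$, which is less than $\min(1,\varepsilon^2)$ for large $q$.

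\emph{The discs.} Let $\phi=\cU_0FB$ be a holomorphic lift of $L$, with potential $\eta$. For a continuous map $v:R\to\mathfrak p^\C$ with $|v|=s$, put $w=\Ad_{B^{-1}}(\lambda^{-1}v)$, which is $V$-valued. Then $\phi\exp(\zeta w)=\cU_0F\exp(\zeta\lambda^{-1}v)B$. For $|\zeta|\le1$, formula \eqref{dpi} gives
\[
\pi\bigl(\phi(z)\exp(\zeta w(z))\bigr)=L(z)+\mathcal L_z(\zeta v(z))+O(s^2).
\]
Here $\mathcal L_z:\mathfrak p^\C\to\R^6$ is real linear with $|\mathcal L_zu|=2|u|$, and the error constant is absolute. The constant term of the $\cP_\R$-factor of $\phi\exp(\zeta w)$ is $\operatorname{diag}(\rho',1/\rho')B(0)$, with $\rho'=1+O(s)$.

Write $\ip{L(z)-L_0(z)}{\mathcal L_zu}=\re(u,\psi(z))$, using the Hermitian product on $\mathfrak p^\C\cong\C^2$. Since $R$ has real dimension two, $\psi$ is within $s$ of a continuous map without zeros. Choose $v$ Hermitian-orthogonal to that map. The cross term is then at most $s^2$, and
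\begin{equation}\label{disc}
\bigl|\pi(\phi\exp(\zeta w))-L_0\bigr|^2\le|L-L_0|^2+C_1s^2\qquad(|\zeta|\le1),
\end{equation}
with $C_1$ absolute.

\emph{The new potential.} Approximate $w$ on $\partial R$ by a $V$-valued meromorphic function $\tilde w$ near $R$, with poles only at the zeros of $g$. As in Lemma \ref{closing}, we can include a holomorphic factor with zero $n$-jets on $\Lambda$. Then $\tilde w$ is close to $w$ on a collar $A=\{r_0\le|g|\le1\}$ on which $dg\ne0$.

For large $\nu$, the form $\tilde w\,d(g^\nu)$ is holomorphic near $R$ and has zero $n$-jets on $\Lambda$. It tends to zero on compact subsets of $R^\circ$, and in particular on a spine. Lemma \ref{closing} gives holomorphic lifts $\phi_\nu$ near $R$ with potentials
\[
\eta_\nu=\eta+\tilde w\,d(g^\nu)+o(1),
\]
where $o(1)$ is uniform on $R$. The frontals $L_\nu=\pi\circ\phi_\nu$ have the required jets and converge to $L$ on compact subsets of $R^\circ$.

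\emph{The estimate on the collar.} Put $W=g^\nu\tilde w$, which is bounded on $A$ independently of $\nu$. Since $\tilde w$ commutes with $W$,
\[
d(e^W)e^{-W}=\int_0^1\Ad_{e^{tW}}dW\,dt=\tilde w\,d(g^\nu)+O(|g|^\nu).
\]
The map $\phi_\nu e^{-W}$ therefore has potential
\[
\Ad_{e^W}\eta_\nu-d(e^W)e^{-W}=\eta+O(|g|^\nu)+o(1),
\]
with values in $\mathfrak g$. On the curve $|g|=r_0$ this map converges to $\phi$. Along the curves $\arg g=\text{const}$ that cross $A$, the integral of $|g|^\nu$ is $O(1/\nu)$. By Gronwall's inequality, $\phi_\nu e^{-W}\to\phi$ uniformly on $A$.

Hence $\phi_\nu$ is as close on $A$ to $\phi\exp(g^\nu w)$ as we wish, if first $\tilde w$ is close to $w$ and then $\nu$ is large. With \eqref{disc} this gives \eqref{pyth} for $C_0=C_1+1$.

Let $B_\nu$ be the $\cP_\R$-factor of $\phi_\nu$. Since $\Ad_{B(0)}w_{-1}=v$, we also get $|\Ad_{B_\nu(0)}\tilde w_{-1}|\ge2s/3$ on $A$, provided that $s_0$ is small. By \eqref{metric},
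\[
|dL_\nu|\ge\tfrac43s\,|d(g^\nu)|-C_2|dg|\quad\text{on }A,
\]
with $C_2$ independent of $\nu$. On $A_\nu$ we have $|d(g^\nu)|\ge\nu|dg|/4$, and \eqref{gain} follows.
\end{proof}

\begin{theorem}\label{boundedthm}
Let $L_0$ be a non-constant spherical frontal near a compact bordered Riemann surface $R$. Then $L_0$ is a uniform limit of continuous maps $R\to\R^3\times\SSS^2$ whose restrictions to $R^\circ$ are weakly complete generic spherical fronts. In particular, $R^\circ$ carries such a front with $f$ in an arbitrarily small ball and $N$ in an arbitrarily small cap.
\end{theorem}
\begin{proof}
Exhaust $R^\circ$ by compact sets $E_j$. At step $j$, apply Lemma \ref{long} with $\ell=j$. Then apply Theorem \ref{familythm} with $d=0$, on a slightly larger domain, to make the result generic on $E_j$. Keep the change below $2^{-j}\varepsilon$ on $R$ and in $C^j(E_j)$. Keep it also so small that the finitely many open conditions already achieved on compact sets survive in the limit. The limit is the required map, within $\varepsilon$ of $L_0$.

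For the last statement, let $N$ be the stereographic image of a small non-constant holomorphic function. Then $L_0=(\pm N,N)$ satisfies \eqref{frontal} for one choice of sign.
\end{proof}

The last statement fails on parabolic surfaces such as $\C$. From \eqref{frontal} we have $f_{xx}+f_{yy}=2f_x\times f_y$, so
\[
(\partial_x^2+\partial_y^2)|f|^2\ge2(1-|f|)(|f_x|^2+|f_y|^2).
\]
On a parabolic surface, a frontal with $|f|<1$ is therefore constant.

\section{The global geometric Cauchy problem}\label{global}

\begin{theorem}\label{main}
Let $S=K\cup\Gamma$ be an admissible set, compact or not, in an open Riemann surface $M$, and let $r\ge1$. The following are equivalent.
\begin{itemize}
\item[(a)] $M\setminus S$ has no relatively compact component.
\item[(b)] For all Cauchy data $L_0$ on $S$ and every continuous $\varepsilon:S\to(0,\infty)$, there is a spherical frontal $L$ on $M$ such that the derivatives of $L-L_0$ of order $0,\dots,r$ are smaller than $\varepsilon$ at each point of $S$.
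\end{itemize}
Suppose that these hold, and let $\Lambda\subset K^\circ$ be closed and discrete in $M$. Then $L$ can be chosen so that in addition:
\begin{enumerate}
\item $L$ agrees with $L_0$ to any prescribed order $n(p)$ at each $p\in\Lambda$;
\item on $M\setminus\Lambda$, $L$ is a front with only cuspidal edges and swallowtails;
\item if every component of $S$ is compact, $L$ is weakly complete.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Necessity.} Let $O$ be a hole of $S$. Let $\psi$ be a meromorphic function on $M$ whose only pole is a simple one at some $p\in O$. Then
\[
f_0=(0,0,-\im\psi),\qquad N_0=(\cos\re\psi,\ \sin\re\psi,\ 0)
\]
satisfies \eqref{frontal} on $M\setminus\{p\}$, with Hopf differential $Q_0=(d\psi)^2/4$. By \eqref{cauchy}, the Hopf differential along a curve depends continuously on the $1$-jet of the Cauchy data. So (b) would give holomorphic quadratic differentials $Q_j$ on $M$ that converge to $Q_0$ uniformly on $\partial O$. Let $h$ be holomorphic on $M$, with a zero of order four at $p$. The holomorphic functions $h(Q_j-Q_0)/\theta^2$ tend to zero on $\partial O$ and have a fixed non-zero value at $p$. This contradicts the maximum principle.

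\emph{An exhaustion.} Assume (a). We need compact domains $R_1\subset R_2^\circ\subset R_2\subset\cdots$ that exhaust $M$, with analytic boundaries disjoint from $K$ and transverse to $\Gamma$, such that $S\cup R_j$ has no holes. In case (3) we also require $\partial R_j\cap S=\emptyset$.

Start with any compact domain $A$ whose boundary misses $K$ and is transverse to $\Gamma$. By (a), each hole of $S\cup A$ is adjacent to one of the finitely many components of $\partial A\setminus S$. So there are finitely many holes. Add their closures to $A$. Then add the components of $K$ that meet the result, or in case (3) the components of $S$ that meet it. A thin regular neighbourhood of this compact set has the required properties.

Note that $R_j$ has no holes, since a hole of $R_j$ would contain one of $S\cup R_j$. Put $R_0=\emptyset$ and fix $p_0\in R_1^\circ$. Choose compact sets $E_j\subset R_j\setminus\Lambda$ that exhaust $M\setminus\Lambda$.

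\emph{The induction.} Starting from $D_0=L_0$, we construct Cauchy data $D_j$ on $S\cup R_j$ with these properties:
\begin{itemize}
\item $D_j=D_{j-1}$ on $S\setminus R_{j+1}$, and $D_j$ is as close as we wish to $D_{j-1}$ in $C^{r+j}$ on $S\cup R_{j-1}$;
\item $D_j$ has the prescribed jets on $\Lambda$ and is generic on $E_j$;
\item in case (3), $D_j$ satisfies Lemma \ref{long}(3) on $R_j$ with $\ell=j$.
\end{itemize}

The set $\Sigma=R_{j-1}\cup(S\cap R_{j+1})$ is compact and admissible; we may assume $S\cap R_1\neq\emptyset$. A hole of $\Sigma$ would lie in $R_{j+1}$ and be a hole of $S\cup R_{j-1}$, so there is none. Proposition \ref{mergelyan} and Theorem \ref{familythm} give a frontal $L_j$ on $R_{j+2}^\circ$ that is close to $D_{j-1}$ in $C^{r+j+1}(\Sigma)$, has the prescribed jets on $\Lambda\cap R_{j+1}$, and is generic on $E_j$.

In case (3), apply Lemma \ref{long} to $L_j$ on $R_j$, with $E\supset R_{j-1}\cup(S\cap R_j)$, and restore genericity on $E_j$ by Theorem \ref{familythm}. Let $D_j$ be the result near $R_j$, and $D_{j-1}$ on the rest of $S$.

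In the other case, finitely many arcs of $\Gamma$ leave $R_j$, and we must join $L_j$ to $D_{j-1}$ along each. Before choosing $L_j$, fix on each of them a short subarc just outside $R_j$ on which $D_{j-1}$ is an immersion. After shortening it, there are Darboux coordinates near its image in which the contact structure is $dw=p_1dq_1+p_2dq_2$ and $q_1'\ne0$ along the subarc. Interpolate $w,q_1,q_2,p_2$ between the two curves with a fixed cut-off function, and set
\[
p_1=(w'-p_2q_2')/q_1' .
\]
This is an immersed Legendrian arc that is $C^{r+j}$-close to $D_{j-1}$. Let $D_j$ be $L_j$ near $R_j$ and up to these subarcs, the interpolating arcs on them, and $D_{j-1}$ on the rest of $S$.

\emph{The limit.} Make the $j$-th change smaller than $2^{-j-1}\varepsilon$ on $S$ and than $2^{-j}$ on $R_{j-1}$. Make it also so small that the open conditions of the earlier steps survive in the limit. Then $D_j$ converges smoothly on compact sets to a spherical frontal $L$ on $M$ satisfying (b), (1) and (2). In case (3), every path from $p_0$ to $\partial R_j$ has length at least $j$, so $L$ is weakly complete.
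\end{proof}

Some hypothesis is needed in (3), since the data on a divergent curve may have finite length.

Taking $K$ to be a union of small discs and using Theorem \ref{localthm}, we see that every open Riemann surface carries a weakly complete spherical front with arbitrarily prescribed finite types $(m,k)$ at the points of any closed discrete set. The singular GCP has the following global form.

\begin{corollary}\label{links}
Let $\Gamma\subset M$ be a locally finite disjoint union of compact real analytic arcs and circles, without holes. Let $\gamma:\Gamma\to\R^3$ be a smooth regular curve with nowhere vanishing curvature. Then there are a weakly complete generic spherical front $(f,N)$ on $M$ and an embedding $\iota:\Gamma\to M$ such that $\iota(\Gamma)$ consists of cuspidal edge points, and $\iota$ and $f\circ\iota$ are arbitrarily $C^r$-close to the inclusion and to $\gamma$ respectively. In particular, every tame link type is realized by cuspidal edges of a weakly complete spherical front on a finitely punctured plane.
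\end{corollary}
\begin{proof}
Approximate $\gamma$ by an analytic curve. Theorem \ref{localthm}, with $N_0$ the binormal, gives a front near $\Gamma$; the local solutions fit together by uniqueness. All points of $\Gamma$ have type $(1,1)$. Apply Theorem \ref{main} to a union $K$ of thin closed neighbourhoods of the components of $\Gamma$. Since $d\mu\ne0$ along $\Gamma$, the implicit function theorem gives the nearby singular curve $\iota$, and the type $(1,1)$ persists. For a link, take $\Gamma$ to be small circles about the punctures.
\end{proof}

\section{Conclusions and further questions}\label{conclusions}

The only obstruction to approximating all Cauchy data by global spherical frontals is the maximum principle for the Hopf differential. Two natural questions are not settled here.

\subsection{Proper fronts}
Can $f$ in Theorem \ref{main} be made proper when $S$ is compact? Proposition \ref{mergelyan} gives no control of the new surface outside $S$. For minimal surfaces one gains such control by keeping a coordinate function fixed \cite{AFL}, and we know no substitute for this.

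\subsection{Normal forms}
The type $(m,k)$ determines the singularity up to diffeomorphism when $m+k\le4$. We do not claim this for larger values, where we expect moduli. Normal forms and bifurcation diagrams for these types, and for the points of rank zero, remain to be found.

\appendix
\section{The global geometric Cauchy problem for CMC surfaces}\label{cmc}

For a spherical frontal $(f,N)$ put $G=f-N$. By \eqref{dpi}, $G_z=a\Ad_{F(1)}(ie_1+e_2)$. The conformal immersions with mean curvature $1/2$ and oriented normal $N$ are exactly the maps $G$ for which $a_0$ has no zeros; see \cite[Appendix A]{Br}. \emph{CMC Cauchy data} on an admissible set consist of such an immersion near $K$ and of a smooth regular curve $G_0$ with a unit normal field $N_0$ on $\Gamma$, agreeing near $K$.

\begin{theorem}
Let $S\subset M$ be admissible and without holes. Any CMC Cauchy data on $S$ can be approximated, in the sense of Theorem \ref{main}(b) and with the interpolation (1), by conformal immersions $M\to\R^3$ of mean curvature $1/2$ together with their normals.
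\end{theorem}
\begin{proof}
The data $(G_0+N_0,N_0)$ are Cauchy data in the earlier sense, and their potential has $a_0\neq0$ on $S$. We indicate the changes needed to preserve this.

In the first case of Proposition \ref{mergelyan}, $S$ is a deformation retract of $R$. Every homotopy class of maps from an open Riemann surface to $\C\setminus\{0\}$ contains a holomorphic map. So $a_0=\psi e^\sigma$, where $\psi$ is holomorphic and without zeros near $R$, and $\sigma$ is smooth on $S$ and holomorphic near $K$. Use $\sigma$ in place of $a_0$ as a coordinate of $\xi$, both in the approximation and in Lemma \ref{closing}. This composes the variations with a continuous field of automorphisms of $V$, which does not affect the proof of that lemma. The new $a_0$ has no zeros.

Over the cores of the handles, extend $G_0$ as a regular curve and $N_0$ as any unit normal field along it. In the induction of Theorem \ref{main}, omit genericity and completeness. The interpolating arcs keep $G_0$ regular, and the condition $a\ne0$ is open on compact sets, so the limit is an immersion.
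\end{proof}

\end{document}
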